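\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\y}{\mathbf y}
\newcommand{\dd}{\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\sV}{\mathsf V}
\newcommand{\sM}{\mathsf M}
\newcommand{\sG}{\mathsf G}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
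\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rev}{rev}

\title{A Riemann--Hurwitz estimate for higher $a$-numbers in arbitrary $\Z_p$-towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the higher $a$-numbers in any totally ramified $\Z_p$-tower of curves in terms of the ramification breaks, with an error quadratic in the total deviation from minimal break ratios. For monodromy stable towers the error is $O(n^2)$, and this is optimal. When the refined conductors have limiting directions, as in the Igusa tower, we obtain an exact Iwasawa formula over any base curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a perfect field of characteristic $p>0$. Let $\cdots\to X_1\to X_0$ be a $\Z_p$-tower of smooth, projective, geometrically connected curves over $k$, totally ramified over a finite nonempty set $S$ and \'etale elsewhere. Extending $k$, we assume that the points of $S$ are rational. For finite $k$, the class groups in the tower were studied by Mazur--Wiles \cite{MW} and Crew \cite{Crew}, and the Newton polygons in \cite{DWX,KU}. Neither invariant determines the kernel of Frobenius on the Jacobian of $X_n$. By Oda's theorem \cite{Oda}, this group scheme is described by the Cartier operator $V$, and Booher and Cais \cite{BC} proposed an Iwasawa theory for the \emph{higher $a$-numbers}
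\[
a_n^{(r)}=\dim_k\ker\bigl(V^r\mid H^0(X_n,\Omega^1_{X_n/k})\bigr),\qquad r\ge1 .
\]

Unlike the genus $g(X_n)$, these numbers are not determined by the base curve and the ramification. For covers of degree $p$ there are only bounds \cite{BC20,Groen,CU}. More regularity is expected in towers. Write $s_1<s_2<\cdots$ for the upper and $d_1<d_2<\cdots$ for the lower ramification breaks at a point $Q\in S$. One always has $s_{m+1}\ge ps_m$. The tower has \emph{minimal break ratios} if equality always holds. It is \emph{monodromy stable} if $s_{m+1}-ps_m$ is eventually constant at each $Q$. Put
\[
\delta=(p-1)r+p+1,\qquad \alpha=\frac{r(p-1)}{2(p+1)\delta}.
\]
For monodromy stable towers, \cite[Conjecture 3.4]{BC} predicts the leading term of $a_n^{(r)}$, and \cite[Conjectures 3.7 and 3.8]{BC} predict that $a_n^{(r)}$ is eventually a combination of $p^{2n},p^n,n,1$ with periodic coefficients.

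The closest earlier work is that of Booher, Cais, Kramer-Miller and Upton \cite[Theorem 1.1]{BCKU}. They assume that $k$ is finite, $X_0=\PP^1$, $S=\{\infty\}$, and the break ratios are minimal. They show that $a_n^{(r)}$ then differs from an explicit lattice point count by a bounded amount, which is zero if $s_1\mid p-1$. In that last case the count was evaluated in \cite{BH}.

We remove all four hypotheses. For $Q\in S$ and an integer $a=\sum a_mp^m\ge0$ written in base $p$, put
\[
\xi_a=\sum_m a_m\frac{d_{m+1}}{p^{m+1}},\qquad
\zeta_a=\frac{p-1}{2}s_1+\sum_m a_m(s_{m+2}-s_{m+1}).
\]
Define
\[
\Phi_n(t)=\sum_{Q\in S}\Bigl(\ \sum_{p^n-r(p-1)t\le a<p^n}\bigl(\lceil\xi_a\rceil-\tfrac12\bigr)-r\sum_{0\le a<t}\zeta_a\Bigr).
\]
The error term involves
\[
d_Q=\frac{s_n}{p^{n-1}},\qquad d_S=\sum_{Q\in S}d_Q,\qquad
D_Q=\sum_{m=1}^{n-1}(s_{m+1}-ps_m),\qquad W=1+\max_{Q\in S}\frac{D_Q}{d_Q}.
\]

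\begin{theorem}\label{A}
There is a constant $C$, depending only on $p$, $r$ and $g(X_0)$, such that for every tower and every $n\ge1$,
\[
\bigl|a_n^{(r)}-\Phi_n(\lfloor p^n/\delta\rfloor)\bigr|\le C\,d_S\,W^2 .
\]
\end{theorem}

In particular the error is bounded whenever the break ratios are eventually minimal, for any $S$ and any base curve, ordinary or not. The theorem also gives information when $g(X_n)/p^{2n}$ is unbounded.

\begin{corollary}\label{ratio}
If $s_{n+1}/s_n\to p$ at every $Q\in S$, then $a_n^{(r)}/g(X_n)\to r(p-1)/\delta$.
\end{corollary}

In statements about monodromy stable towers, $d_Q$ and $d_S$ denote their limits as $n\to\infty$. For these towers we find the true order of the error. No term of order $p^n$ occurs.

\begin{theorem}\label{B}
\begin{enumerate}[(i)]
\item For a monodromy stable tower there are $\lambda\in\Q$, depending only on $p$, $r$ and the breaks, and $C>0$ such that for all $n\ge1$
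\[
-C\le a_n^{(r)}-\alpha d_Sp^{2n}-\lambda n\le Cn^2 .
\]
If the break ratios are eventually minimal, or if $p=2$, then $Cn^2$ may be replaced by $C$.
\item For each odd $p$ there are $\kappa>0$ and a monodromy stable tower over $\PP^1_{\F_p}$, with $S=\{\infty\}$, such that $a_n^{(1)}\ge\alpha d_Sp^{2n}+\kappa n^2$ for all large even $n$.
\end{enumerate}
\end{theorem}

Thus the exponent $2$ in Theorem \ref{A} cannot be lowered. A secondary term of order $n^2$ is also incompatible with the shape predicted in \cite{BC}, so an exact formula requires a hypothesis finer than the breaks.

To state one, let $K=k(\!(z)\!)$ be the local field at $Q$. Put $\deg=-\operatorname{ord}_z$ and $\deg(f\,\dd z/z)=\deg f$. The local tower is defined by a Witt vector $\mathbf f=(f_0,f_1,\dots)$ over $K$. Set
\begin{equation}\label{omega}
\omega_m=\sum_{i\le m}f_i^{p^{m-i}-1}\dd f_i .
\end{equation}
These forms represent the refined Swan conductors of the layers (see \cite{KLS}). We always choose $\mathbf f$ \emph{admissible}, meaning that $\deg f_m\le s_{m+1}=\deg\omega_m$ for all $m$. We say that the tower has \emph{limiting directions} if at each $Q$, for some admissible $\mathbf f$, the lines $K^p\omega_m$ converge to a $K^p$-line spanned by a form that is not exact. Such a tower is monodromy stable.

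\begin{theorem}\label{C}
Suppose that $k$ is finite and the tower has limiting directions. Then there is a periodic function $\nu:\Z\to\Q$ such that for all large $n$
\[
a_n^{(r)}=\alpha d_Sp^{2n}+\lambda n+\nu(n).
\]
\end{theorem}

\begin{corollary}\label{examples}
Over a finite field, this formula holds for:
\begin{enumerate}[(i)]
\item the tower over any curve defined by the Teichm\"uller vector $[f]$ of a nonconstant function whose poles have order prime to $p$;
\item the basic towers of \cite{BC}, defined over $\PP^1$ by finite sums $\sum_{p\nmid i}[c_ix^i]$;
\item the Igusa tower $X_n=\mathrm{Ig}(p^{n+1})$, for $p$ odd and tame level $\Gamma_1(N')$ with $N'\ge5$. Here $d_Q=p(p+1)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Unlike \cite{BCKU} and \cite{BH}, we do not make the constants or the period explicit. Optimality is proved only for $r=1$ and $p$ odd. When $W$ has order $p^n$, the error in Theorem \ref{A} is as large as the genus and the theorem says nothing.
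\end{remark}

\section{Overview of the article}

The argument of \cite{BCKU} rests on points where a Newton polygon touches a Hodge polygon. We use no $L$-functions. Instead we view the sheaf $\ker V^r$ as a vector bundle on $X_0$ and filter it using the Galois action. For covers of degree $p$, such filtrations appear in \cite{BC20,Groen}. We find a subsheaf $\cF^0$ that has little $H^1$ and whose quotient has little $H^0$. Its Euler characteristic is a sum of local terms, and it is a value of $\Phi_n$.

Section \ref{s:towers} identifies the Iwasawa module of differentials at a branch point with $K[\![T]\!]$. Section \ref{s:growth} bounds the lattice of regular differentials inside it. The rank one description, the numbers $\xi_a$, and the case of minimal break ratios of Proposition \ref{growth} (in different coordinates) come from \cite[\S\S3--4]{BCKU}. Our coordinates are those of Dwork's splitting function, as in \cite{DWX}.

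The main step is in Section \ref{s:pade}. The Cartier operator kills the image of a connection. Products of truncations of this connection give polynomials in $T$ of degree $t$ whose image under $V$ is divisible by $T^{pt}$. This solves a Hermite--Pad\'e problem exactly, in every tower. We pass from $V$ to $V^r$ by a contraction argument modelled on the shadowing lemma of hyperbolic dynamics.

Theorem \ref{A} is proved in Section \ref{s:calc}. The remaining error is controlled by a product of about $n$ differential operators, determined by the lines $K^p\omega_m$. In Section \ref{s:formulae} we make this product hyperbolic, which produces the term of order $n^2$. In Section \ref{s:exact} the lines converge, and the product is asymptotically periodic.

\section{Towers of curves and Iwasawa modules of differentials}\label{s:towers}

\subsection{Artin--Schreier--Witt coordinates}\label{ss:coords}
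Put $N=p^n$ and fix a topological generator $\gamma$ of the Galois group. Let $K$ be the function field of $X_0$, or its completion at a point of $S$. Let $K_n$ be the layers over $K$ and $K_\infty$ their union. Write $\Omega$ for the differentials of $K$ and $\cC$ for the Cartier operator on $\Omega$.

The field $K_\infty$ is generated by the components of a Witt vector $\mathbf Y=(Y_m)$ with $(Y_m^p)-\mathbf Y=\mathbf f$ and $\gamma\mathbf Y=\mathbf Y+1$. Let $E$ be the Artin--Hasse exponential modulo $p$, and put
\[
e=\sum_ae_aT^a=\prod_mE(Y_mT^{p^m}),\qquad \beta=\prod_mE(f_mT^{p^m}).
\]
Such products turn Witt addition into multiplication. Hence $\sum\gamma(e_a)T^a=E(T)e$ and $\sum e_a^pT^a=\beta e$. We let $T$ act on $K_\infty$ through $\gamma=E(T)$. Then $Te_a=e_{a-1}$ and $e_0=1$. So $e_0,\dots,e_{b-1}$ is a $K$-basis of the kernel $K_\infty[T^b]$, and $K_\infty[T^N]=K_n$.

Put $Z=\operatorname{Hom}_K(K_\infty,\Omega)$, and identify it with $\Omega[\![T]\!]$ by $\eta\mapsto\sum\eta(e_a)T^a$. The coefficient of $T^a$ in an element of $T^aZ$ does not depend on $\mathbf Y$. The trace pairing identifies the differentials of $K_n$ with $Z/T^NZ$. The Cartier operator commutes with the trace, so $(V\eta)(f)=\cC(\eta(f^p))$. That is,
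\[
V\eta=\cC(\beta\eta),
\]
with $\cC$ applied to each coefficient. Also $\dd\beta/\beta=\sum\omega_mT^{p^m}$ and $\cC\omega_{m+1}=\omega_m$, with $\omega_m$ as in \eqref{omega}.

On the affine curve $U=X_0-S$ we may take $\mathbf f$ regular. The $e_a$ with $a<N$ are then a basis of the integral closure of $\mathcal O_U$ in $K_n$, as one sees by applying powers of $T$. So the differentials of $X_n$ over $U$ are $\Omega_U[\![T]\!]/T^N$. Since $\cC$ is split surjective on $U$, the operator $V$ has a $T$-linear right inverse there.

\subsection{Ramification at a branch point}\label{ss:local}
In local statements $K=k(\!(z)\!)$ is the completion at $Q\in S$, and $\deg$ is extended to $K_\infty$. We identify $\Omega$ with $K$ using $\dd z/z$. Then $Z=K[\![T]\!]$, the exterior derivative becomes $\partial=z\,\dd/\dd z$, and $\deg\cC x\le(\deg x)/p$.

We may choose $\mathbf f$ \emph{reduced}: each $f_m$ is regular or has a pole of order prime to $p$. In that case $s_{m+1}=\max_{i\le m}p^{m-i}\deg f_i$ (see \cite{EK}). The terms of \eqref{omega} that have a pole have distinct degrees, so reduced vectors are admissible. For admissible $\mathbf f$, put
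\[
\phi_m=\omega_{m+1}/\omega_m^p .
\]
Then $\cC\phi_m=1$ and $\deg\phi_m=s_{m+2}-ps_{m+1}\ge0$. Having a limiting direction means that $\phi_m$ converges in $K$.

We treat two settings together. In both, $d=d_Q\ge1$ and $H=dW$.
\begin{enumerate}
\item[(G)] The tower is arbitrary, $n$ is fixed, and $d_Q,W$ are as in Theorem \ref{A}. We take $\mathbf f$ reduced and replace $f_m$ by $0$ for $m\ge n$. This does not change $K_n$, and it gives $s_{m+1}=dp^m$ for $m\ge n-1$.
\item[(S)] The tower is monodromy stable, with $s_{m+1}=dp^m-c$ for large $m$. Here $W$ is a sufficiently large constant, depending on the tower and $r$ but not on $n$.
\end{enumerate}
Through Section \ref{s:calc}, implied constants depend only on $p,r,g(X_0)$. Constants depending on the tower in (S) are written $C_0$, or are absorbed into $W$.

Put $c_m=dp^m-s_{m+1}\ge0$ and $\epsilon_m=\xi_{p^m}-\xi_{p^m-1}$. The relations $d_1=s_1$ and $d_{m+1}-d_m=p^m(s_{m+1}-s_m)$ give
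\begin{equation}\label{breaks}
s_{m+1}=\xi_{p^m-1}+p\xi_{p^m}=\xi_{p^{m+1}-1}+\xi_{p^m},\qquad (p+1)\xi_{p^m}=dp^m-c_m+\epsilon_m,
\end{equation}
\begin{equation}\label{recur}
p\epsilon_{m+1}=\epsilon_m+\deg\phi_m,\qquad pc_m=c_{m+1}+\deg\phi_m .
\end{equation}
So $\epsilon_m':=\epsilon_m-s_1p^{-m-1}\ge0$. In (G), both $\sum c_m$ and $\sum\epsilon_m'$ are at most $D_Q/(p-1)$. In (S), $\epsilon_m=c+(p+1)d_\infty p^{-m-1}$ for large $m$ and some $d_\infty\in\Q$. In both settings, therefore,
\begin{equation}\label{linear}
\xi_a=\frac{da}{p+1}+O(H),\qquad \zeta_a=d(p-1)a+O(H).
\end{equation}

\subsection{Regular differentials}
Choose $y_m\in Y_m+K_m$ of least degree, so that $\deg y_m=d_{m+1}/p^{m+1}$. Put $\y^a=\prod y_m^{a_m}/a_m!$ (compare \cite{Madden}). Then $\deg\y^a=\xi_a$. Since $p\nmid d_{m+1}$, the $\xi_a$ with $a<p^m$ represent $p^{-m}\Z/\Z$. Thus $\deg\sum u_a\y^a=\max(\deg u_a+\xi_a)$ for $u_a\in K$.

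On polynomials in $y_m$ of degree less than $p$ over $K_m$, the operator $\gamma^{p^m}=E(T^{p^m})$ is translation by $1$. So $T^{p^m}$ is differentiation in $y_m$, and
\begin{equation}\label{shift}
T^{p^m}\y^a=\y^{a-p^m}\qquad(p^m\le a<p^{m+1}).
\end{equation}
In particular $T^a\y^a=1$. Hence there are mutually inverse unitriangular matrices with
\[
\y^a=\sum_{b\le a}B_{a,b}e_b,\qquad e_a=\sum_{b\le a}B'_{a,b}\y^b .
\]
The series $w_b=\sum_aB'_{a,b}T^a=T^b+\cdots$ are dual to the $\y^b$. A differential $\eta$ of $K_n$ is regular exactly when $\Tr(f\eta)$ is regular for all integral $f$. So the regular differentials are the image in $Z/T^NZ$ of
\[
M=\Bigl\{\sum_{a\ge0}x_aw_a:\ \deg x_a<\xi_a\Bigr\}.
\]

\section{$T$-adic growth of regular differentials}\label{s:growth}

\begin{proposition}\label{growth}
The degrees of $B_{a,b}$ and $B'_{a,b}$ are at most $\frac dp(a-b)+D_Q$ in \textup{(G)}, and at most $\frac dp(a-b)+C_0\log(a-b+2)$ in \textup{(S)}.
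\end{proposition}

\begin{proof}
Form monomials $\mathbf Y^a$ in the same way as the $\y^a$, and put $\wt(\sum u_a\mathbf Y^a)=\max(\deg u_a+da/p)$. The Witt addition polynomials are isobaric, and $\deg f_m\le dp^m$. By induction on $m$, the element $Y_m^p-Y_m\in K_m$ has weight at most $dp^m$, and on $K_{m+1}$ we have
\[
\wt(ff')\le\wt f+\wt f',\qquad \deg f\le\wt f .
\]
The element $e_a$ has weight at most $da/p$, and equals $\mathbf Y^a$ plus a combination of earlier monomials. So the formula for $\wt$ also holds in the basis $(e_a)$.

The trace from $K_m$ to $K$ is $T^{p^m-1}$. It extracts the last coordinate in each of our bases, so
\begin{equation}\label{trace}
\deg\Tr f\le\min\bigl(\wt f-\tfrac dp(p^m-1),\ \deg f-\xi_{p^m-1}\bigr).
\end{equation}
In an Artin--Schreier extension, the trace dual of $y^i$ is $-y^{p-1-i}$ for $0<i<p$, and $1-y^{p-1}$ for $i=0$. The trace duals of $\y^a$ and $\mathbf Y^a$ in $K_m$ are, up to constants, products of such factors. The dual of $\mathbf Y^a$ thus has degree at most $\frac dp(p^m-1-a)$, and \eqref{trace} gives
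\begin{equation}\label{wtdeg}
\wt f\le\deg f-\xi_{p^m-1}+\tfrac dp(p^m-1)\qquad(f\in K_m).
\end{equation}

The first lower break is $s_1$, so $Ty_m\in K_m$ has degree at most $\xi_{p^m}-s_1p^{-m-1}$. Let $u_0$ be the coefficient of $e_0$ in $y_m$. Applying \eqref{wtdeg} to $Ty_m$ gives $\wt(y_m-u_0)\le dp^{m-1}+\epsilon_m'$. As $\deg y_m\le\deg Y_m\le dp^{m-1}$, the same bound holds for $\deg u_0$, hence for $\wt y_m$. Now use submultiplicativity for $\y^a$, and \eqref{trace} for the product of $e_a$ with the dual of $\y^b$. For $b\le a<p^{m+1}$ we get
\[
\deg B_{a,b}\le\tfrac dp(a-b)+\sum_{i\le m}a_i\epsilon_i',\qquad
\deg B'_{a,b}\le\tfrac dp(a-b)+\sum_{i\le m}(p-1-b_i)\epsilon_i'.
\]
This proves the claim in (G).

By \eqref{shift}, both entries are unchanged on subtracting $p^m$ from $a$ and $b$ when $p^m\le b\le a<p^{m+1}$. So in (S), for $b<a$, we may assume $b<p^m\le a<p^{m+1}$. Then $a-p^m$ and $p^m-1-b$ are less than $a-b$. Each sum above therefore has $O(\log(a-b+2))$ nonzero terms, and these are bounded.
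\end{proof}

For $x=\sum x_aT^a\in K(\!(T)\!)$, put $\|x\|_\mu=\sup_a(\deg x_a-\mu a)$. This is the logarithm of an ultrametric norm. We fix
\[
\mu=\frac{3d}{2p},\qquad \mu_1=\frac{5d}{4p},\qquad \|\cdot\|=\|\cdot\|_\mu,\qquad \|\cdot\|'=\|\cdot\|_{p\mu},
\]
so that $d/p<\mu_1<\mu<d<p\mu$. Proposition \ref{growth} gives the following.

\begin{corollary}\label{basis}
Using the basis $(w_a)$ in place of $(T^a)$ changes $\|\cdot\|$ and $\|\cdot\|_{\mu_1}$ by $O(H)$.
\end{corollary}

\section{Pad\'e approximation of the Cartier operator}\label{s:pade}

\subsection{The exact construction}
Put
\[
\nabla=\partial+\sum_{i\ge0}\omega_iT^{p^i}=\beta^{-1}\partial\beta,\qquad
\nabla_m=\partial+\sum_{i\le m}\omega_iT^{p^i},\qquad
\Theta_m=-\nabla_m\circ\phi_m^{-1},
\]
where series stand for multiplication operators. These operators are linear over $K^p(\!(T)\!)$, over which $K(\!(T)\!)$ has dimension $p$. Note that $V\nabla=0$. For $t=\sum t_mp^m$ in base $p$, define
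\[
P_t=\cdots\Theta_2^{t_2}\Theta_1^{t_1}\Theta_0^{t_0},\qquad
g_t=\prod\omega_m^{t_m},\qquad h_t=\prod(-\phi_m)^{-t_m},\qquad V_t=T^{-pt}g_t^{-1}VP_t .
\]

Lattices are taken over $k[\![z^{p^r}]\!]$. Define the volume of lattices in $K^t$ by $\vol(k[\![z]\!]^t)=t/2$ and $\vol\Lambda-\vol\Lambda'=\dim_k\Lambda/\Lambda'$ for $\Lambda'\subset\Lambda$. It is additive along coordinate filtrations. The lattice $\{\deg<\xi\}\subset K$ has volume $\lceil\xi\rceil-\frac12$.

\begin{proposition}\label{pade}
\begin{enumerate}[(i)]
\item $P_t$ is a polynomial in $T$ of degree $t$ with leading coefficient $g_th_t$. We have $V_t\equiv V\bmod T^p$ and $\det P_t=T^{pt}(g_th_t)^p$.
\item $V$ maps the polynomials of degree less than $t$ bijectively onto $Z/T^{pt}Z$. This map increases volumes by $\sum_{a<t}\zeta_a$.
\end{enumerate}
\end{proposition}

\begin{proof}
The degree and leading coefficient are clear. If $p^m\le t<p^{m+1}$, then $P_t=\Theta_mP_{t-p^m}$. From $V\nabla=0$ and $\omega_{m+1}/\phi_m=\omega_m^p$ we get
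\begin{equation}\label{Vt}
V_t-V_{t-p^m}=T^{-pt}g_t^{-1}V\circ\Bigl(\phi_m^{-1}\sum_{i\ge m+2}\omega_iT^{p^i}\Bigr)\circ P_{t-p^m}.
\end{equation}
The right side is divisible by $T^p$, so $V_t\equiv V$ by induction. Since $V$ is surjective on $Z$ and $VP_t\equiv0\bmod T^{pt}$, the determinant is divisible by $T^{pt}$. It has degree $pt$ and leading coefficient $(g_th_t)^p$. This proves (i).

For $t=1$ the map in (ii) is $x\mapsto(\cC(f_0^ix)/i!)_{i<p}$. Under the residue pairing, it is the transpose of the bijection $(u_i)\mapsto\sum u_i^pf_0^i/i!$. Since $\deg f_0=s_1$ is prime to $p$, it carries $\{\deg<0\}$ onto $\prod_i\{\deg<is_1/p\}$. The volume increases by $(p-1)s_1/2=\zeta_0$.

In general the source is $\bigoplus_{a<t}P_aK$, and the map is block triangular by (i). Its $a$th block sends the leading coefficient $g_ah_ax$ to $g_aVx\bmod T^p$. This increases volumes by $\zeta_0+(p-1)\deg g_a-\deg h_a=\zeta_a$.
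\end{proof}

\subsection{Estimates}
Each map below is $p^{-i}$-linear for some integer $i$, over a subfield $K^{p^j}$. We say that such a map $\Psi$ has \emph{size} at most $C$ if $p^i\|\Psi x\|\le\|x\|+C$, for the norms indicated. It is \emph{bounded} if it has size at most $O(H)$. It is \emph{small} if it has size at most $-\kappa dp^{m_0}+O(H)$ with $\kappa=\kappa(p,r)>0$.

Here $m_0$ is the least integer with $p^{m_0}\ge C_1W$. The constant $C_1=C_1(p,r)$ is chosen so large that the first term dominates in each of the finitely many estimates below. In (S), we take $W$ so large that the breaks are stable from $m_0$ on. Put
\[
\tau=p^{m_0}\Bigl\lfloor\frac{N}{\delta p^{m_0}}\Bigr\rfloor,\qquad N_0=N-\delta\tau,\qquad A=N-r(p-1)\tau=(p+1)\tau+N_0,
\]
and assume $\tau>0$.

In (G), put $\upsilon=1$. In (S), put $\upsilon=\phi^{\lfloor\varsigma/(p-1)\rfloor}$. Here $\varsigma$ is the digit sum of $\tau$, and $\phi\in K$ is a fixed element of degree $(p-1)c$, taken to be $\lim\phi_m$ if that exists. Let $\sigma$ raise coefficients to the $p$th power. The maps $F=\beta^{-1}\sigma$ and $F_m=\beta^{-1}\phi_m\sigma$ are right inverses of $V$. Define
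\[
P=\upsilon^pP_\tau,\qquad g=\upsilon g_\tau,\qquad h=\upsilon^{p-1}h_\tau,
\]
\[
P^\sharp=T^{-\tau}g^{-1}P,\qquad V^\sharp=T^{-p\tau}g^{-1}VP=V_\tau,\qquad F^\sharp=T^{p\tau}g^pP^{-1}F .
\]
Thus $V^\sharp F^\sharp=1$, and $P^\sharp$ is a polynomial in $T^{-1}$ with constant term $h$.

Finally put $W'=W$ in (G). Put $W'=W$ also in (S) if the break ratios are eventually minimal, if $p=2$, or if there are limiting directions. In the other cases of (S) put $W'=nW$.

\begin{proposition}\label{est}
\begin{enumerate}[(i)]
\item We have $\deg g=d\tau+O(H)$ and $\deg h=O(H)$. The map $P^\sharp-h$ is small for $\|\cdot\|$.
\item $V^\sharp$ is bounded from $\|\cdot\|'$ to $\|\cdot\|$, and $F^\sharp$ is bounded in the other direction. Both preserve $Z$.
\item $P$ and $P^{-1}|_{\ker V}$ have size at most $O(dW')$ for $\|\cdot\|'$. Neither lowers the $T$-adic order.
\end{enumerate}
\end{proposition}

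\begin{proof}
(i) We have $\deg g_t=dt-\sum t_mc_m$ and $\deg h_t=-\sum t_m\deg\phi_m$. In (G) both sums are $O(H)$. In (S) the factors $\upsilon$ and $\upsilon^{p-1}$ cancel them up to a multiple of $\varsigma\bmod(p-1)$. Next,
\begin{equation}\label{top}
\Theta_m=-T^{p^m}\omega_m\phi_m^{-1}(1+\Psi_m),
\end{equation}
where $\Psi_m$ has size at most $-(d-\mu)(p^m-p^{m-1})+c_m$ for $\|\cdot\|$. Multiplication by a monomial shifts the norm by a constant, so the ultrametric inequality gives (i).

(ii) Since $\|\beta^{\pm1}\|'\le0$, the maps $V$ and $F$ have size at most $0$ in the stated directions, and $F_m$ is bounded. Each $\Theta_m$ has size at most $0$ for $\|\cdot\|'$.

Build $\tau$ from its lowest digit upwards, using \eqref{Vt}. A step at digit $m$ has
\[
t\le\tau\bmod p^{m+1}\le p^{m+1}(1-1/\delta).
\]
So \eqref{Vt} has size at most
\begin{equation}\label{step}
-(p\mu-d)p^{m+2}/\delta+p\sum_it_ic_i .
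\end{equation}
The last sum is at most $D_Q$ in (G), and at most $C_0m$ in (S). Hence $V^\sharp-V$ is small. So is $V_{p^m}-V$ for $m\ge m_0$.

Put $\theta_m=-\nabla\circ\phi_m^{-1}$. For $\|\cdot\|'$,
\begin{equation}\label{bottom}
\Theta_m-\theta_m\ \text{ has size at most }\ -(p\mu-d)p^{m+1}.
\end{equation}
Cartier's formula \cite{Cartier} states that $(\cC\eta)(D)^p=\eta(D^p)-D^{p-1}(\eta(D))$ for a form $\eta$ and a derivation $D$. Taking $D=\phi_m^{-1}\partial$ and conjugating by $\beta$ gives
\begin{equation}\label{cartier}
\phi_m^p\theta_m^{p-1}=1-F_mV .
\end{equation}

Let $\Theta_m^\vee=T^{p^{m+1}}\omega_m^p\Theta_m^{-1}$ for $m\ge m_0$. By Proposition \ref{pade}, this is $(-\phi_m)^p$ times the adjugate of $\Theta_m$. So it preserves $Z$ and is bounded. We have
\[
V_{p^m}\Theta_m^\vee=V,\qquad \theta_m\Theta_m^\vee=(\theta_m-\Theta_m)\Theta_m^\vee+T^{p^{m+1}}\omega_m^p,
\]
and the second map is small. Composing \eqref{cartier} with $\Theta_m^\vee$ shows that $\Theta_m^\vee-F_mV$ is small.

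Now $F_mV\cdot F_{m'}V=F_mV$. So when a product of the $\Theta_m^\vee$ is expanded, a term with $j$ small factors has at most $j+1$ other factors after collapsing. All such products are therefore bounded, uniformly in their length. As $F^\sharp$ is one of them composed with $F$, this proves (ii).

(iii) The size of $P$ is at most $p\deg\upsilon$. This suffices for $P$ unless we are in (S) with $p=2$ or with limiting directions. If $p=2$, products of the operators $\phi_m^2\theta_m=1-F_mV$ collapse to a single one. If $\phi_m\to\phi$, then $\Theta_m\to\theta=-\nabla\circ\phi^{-1}$, and $\phi^p\theta^p=\theta$ by \eqref{cartier}. In both cases, expanding as above shows that $P$ is bounded.

Put $\hat P=(1-FV)P+FV^\sharp$. Then $P=(1-FV+T^{p\tau}g^pFV)\hat P$, and $FV$ is an idempotent of rank one. So $\det\hat P=h^p$, and $P^{-1}=\hat P^{-1}$ on $\ker V$. Cramer's rule finishes the proof.
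\end{proof}

\subsection{Iterates of the Cartier operator}
Let $\cH$ be the space of Laurent series with $\|x\|<\infty$. A superscript restricts the exponents of $T$. Write $x=x_-+x_+$ for the parts with negative and nonnegative exponents. Put
\[
\sV x=T^{-(p-1)\tau}g^{-1}V(gx),
\]
so that $\sV P^\sharp=V^\sharp$. This map sends $\cH^{\ge-\tau}$ into $\cH^{\ge-p\tau}$.

\begin{lemma}\label{onestep}
Given $x_+\in\cH^{\ge0}$ and $b\in\cH^{[-p\tau,0)}$, there is a unique $x_-\in\cH^{[-\tau,0)}$ such that $x=x_-+x_+$ satisfies $(\sV x)_-=b$. We have $x=P^\sharp v$ with $v_-=(F^\sharp b)_-$ and
\[
\|v\|,\ \|v\|'\le\max(\|x_+\|,p\|b\|)+O(H).
\]
Moreover
\begin{equation}\label{scatter}
x_-=\Sigma_{--}b+\Sigma_{-+}x_+,\qquad(\sV x)_+=\Sigma_{+-}b+\Sigma_{++}x_+,
\end{equation}
where all four maps are bounded for $\|\cdot\|$ and $\Sigma_{-+}$ is small.
\end{lemma}

\begin{proof}
Uniqueness is Proposition \ref{pade}(ii). The map $v_+\mapsto(P^\sharp v_+)_+$ differs from $h$ by a small map, so it has a bounded inverse on $\cH^{\ge0}$. Choose $v_+$ mapping to $x_+$. Then $(P^\sharp v_+)_-=((P^\sharp-h)v_+)_-$ is a small function of $x_+$, and $V^\sharp v_+\in Z$.

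Put $v_-=(F^\sharp b)_-$. Since $PF^\sharp b=T^{p\tau}g^pFb\in Z$, we have $Pv_-\in Z$. So $P^\sharp v_-\in\cH^{[-\tau,0)}$. Also $V^\sharp v_-\equiv b\bmod Z$. Thus $x=P^\sharp(v_-+v_+)$ is the solution. The bounds follow from Proposition \ref{est}, since $\|v_-\|\le\|v_-\|'$ and $\|v_+\|'\le\|v_+\|$.
\end{proof}

Put $j_i=A-\tau+i(p-1)\tau$ for $0\le i<r$, and fix an integer $l$ with $|l|\le\tau/2$. If $\eta=T^{A+l}gx_0$ and $x_i=\sV^ix_0$, then
\begin{equation}\label{chain}
V^i\eta=T^{j_i+\tau+l}gx_i\quad(i<r),\qquad V^r\eta=T^{N+l}gx_r .
\end{equation}
We call these the coordinates of \emph{level $l$}. In them, let $\sM_l$ correspond to $M$, and let $\sG_l$ correspond to the $K$-span of the $w_a$ with $a<A+l$. Let $\pr:\cH^{\ge-A-l}\to\cH^{\ge0}$ be the projection along $\sG_l$. It is bounded, by Corollary \ref{basis}.

Put $\rho_l=d(N_0+l)/(p+1)$. By \eqref{linear}, $\xi_{A+l+a}-\deg g=\rho_l+da/(p+1)+O(H)$. Since $d/(p+1)<\mu$, there is $C_2=O(1)$, independent of $C_1$, such that
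\begin{align}
x\in\sM_l&\ \Longrightarrow\ \pr x\in\sM_l\ \text{ and }\ \|\pr x\|\le\rho_l+C_2H,\label{M1}\\
x\in\sG_l,\ \|x\|\le\rho_l-C_2H&\ \Longrightarrow\ x\in\sM_l.\label{M2}
\end{align}

\begin{lemma}\label{shadow}
Let $u\in\cH^{\ge0}$. Let $x_0^\circ,\dots,x_r^\circ\in\cH$ satisfy $\Delta_i:=x_i^\circ-\sV x_{i-1}^\circ\in\cH^{\ge-p\tau}$ for $1\le i\le r$. There is a unique $x_0\in\cH$ whose iterates $x_i=\sV^ix_0$ satisfy
\[
x_i-x_i^\circ\in\cH^{\ge-\tau}\ \ (i<r),\qquad x_r-x_r^\circ\in\cH^{\ge0},\qquad\pr(x_0-x_0^\circ)=u.
\]
Moreover $\max_ip^i\|x_i-x_i^\circ\|\le\max_i(\|u\|,p^i\|\Delta_i\|)+O(H)$. If all $x_i^\circ$ vanish, then $x_0-u\in\sG_l$ is a small function of $u$.
\end{lemma}

\begin{proof}
Put $x_i'=x_i-x_i^\circ$. The conditions are $(x'_r)_-=0$ and $(x'_0)_+=u-\pr((x_0')_-)$, together with \eqref{scatter} for $x=x_i'$ and $\sV x=x'_{i+1}+\Delta_{i+1}$.

If $\Sigma_{-+}$ is replaced by zero, this system is unitriangular. One solves in turn for
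\[
(x_r')_-,\ \dots,\ (x_0')_-,\ (x'_0)_+,\ \dots,\ (x'_r)_+ ,
\]
and the solution is a bounded function of the data. The true system is a small perturbation of this one, for the norm $\max p^i\|x_i'\|$. A geometric series gives existence, uniqueness and the bound.

If the $\Delta_i$ vanish, the first equation of \eqref{scatter} shows by descending induction that each $(x_i')_-$ is a small function of $u$. The last claim follows.
\end{proof}

\section{Calculation of higher $a$-numbers}\label{s:calc}

Let $\cM$ be the direct image of $\Omega^1_{X_n/k}$ on $X_0$, and let $\cF\subset\cM$ be the kernel of $V^r$. Then $a_n^{(r)}=h^0(\cF)$. We regard these as coherent sheaves by letting functions act through their $p^r$th powers. For $l\in\Z$, let $\cF^l\subset\cF$ be defined by the conditions
\[
V^i\eta\equiv0\bmod T^{j_i+l}\qquad(0\le i<r)
\]
at the generic point. Negative exponents impose no condition. Put $\gr^l=\cF^l/\cF^{l+1}$.

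Over $U$, a right inverse $F$ of $V$ writes sections of $\cF$ uniquely as $\sum_{i<r}F^i\eta_i$ with $V\eta_i=0$. Since the $j_i$ increase, $\cF^l$ is given there by $\eta_i\equiv0\bmod T^{j_i+l}$. So $\gr^l|_U$ is a sum of copies of $\dd\mathcal O_U$, one for each $i$ with $0\le j_i+l<N$. The $i$th component is the coefficient of $T^{j_i+l}$ in $V^i\eta$.

\subsection{The main term}

\begin{proposition}\label{euler}
We have $\chi(\cF^0)=\Phi_n(\tau)$.
\end{proposition}

\begin{proof}
Filter $\cM$ by the coefficients of $\eta$. Filter $\cM/\cF^0$ by the coefficients of $T^a$ in $V^i\eta$ for $j_{i-1}\le a<j_i$ and $0\le i\le r$, where $j_{-1}=0$ and $j_r=N$. Each filtration has $N$ graded pieces, all equal to $\Omega_U$ over $U$. So $\chi(\cF^0)$ is the sum over $Q$ of the differences between the volumes of the two local lattices. For $\cM$ the volume is $\sum_{a<N}(\lceil\xi_a\rceil-\frac12)$. It remains to show that for $\cM/\cF^0$ it is
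\begin{equation}\label{volY}
\sum_{a<A}\bigl(\lceil\xi_a\rceil-\tfrac12\bigr)+r\sum_{a<\tau}\zeta_a .
\end{equation}

Work at level $0$. By Lemma \ref{shadow} with $x^\circ=0$, the space $\sG_0$ maps bijectively onto the completed generic fibre of $\cM/\cF^0$. If $u\in\pr\sM_0$, the corresponding $x_0-u$ lies in $\sM_0$, by \eqref{M1}, smallness and \eqref{M2}. So $\sM_0$ and $\sM_0\cap\sG_0$ have the same image. In the coordinates $x_-$, rescaled by $g$, the lattice $\sM_0\cap\sG_0$ has volume equal to the first sum in \eqref{volY}.

We now follow the bijection through the filtration. The coefficients of $T^a$ in $\eta$ for $a<j_0$ are kept as they are. They vanish on $G_0=\sG_0\cap\cH^{\ge-\tau}$, which is the graph of a bounded map $\cH^{[-\tau,0)}\to\cH^{\ge0}$.

Suppose that $G_i$ is the graph of such a map $\Xi$. For $x\in G_i$, equation \eqref{scatter} gives
\[
(\sV x)_-=\Sigma_{--}^{-1}(1-\Sigma_{-+}\Xi)x_- .
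\]
The factor $1-\Sigma_{-+}\Xi$ is an isometry, so it preserves volumes. After undoing the scaling \eqref{chain}, $\Sigma_{--}^{-1}$ is the map of Proposition \ref{pade}(ii) with $t=\tau$. So this step adds $\sum_{a<\tau}\zeta_a$ to the volume.

If $i<r-1$, the coefficients of $\sV x$ in degrees $[-p\tau,-\tau)$ are the next graded pieces. They vanish on $G_{i+1}=\sV G_i\cap\cH^{\ge-\tau}$, which by \eqref{scatter} is again the graph of a bounded map. If $i=r-1$, the coefficients of $(\sV x)_-$ are all the remaining graded pieces. The $r$ steps give \eqref{volY}.
\end{proof}

\subsection{The error term}

\begin{proposition}\label{vanish}
Suppose that $N/W'$ is sufficiently large. The numbers $h^1(\gr^l)$ for $l\ge0$ and $h^0(\gr^l)$ for $l<0$ are $O(d_SW')$. They vanish for $|l|\ge l_0$, where $l_0=O(W')$.
\end{proposition}

\begin{proof}
Multiplication by $T$ induces maps $\gr^l\to\gr^{l+1}$. By the description over $U$, they are generically surjective for $l\ge0$ and injective for $l<0$. So the numbers in question do not increase as $l$ moves away from $0$. It suffices to consider $|l|=O(W')$, where $\gr^l|_U=(\dd\mathcal O_U)^r$. Let $\Lambda^l\subset(\partial K)^r$ be the lattice of $\gr^l$ at $Q$.

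\emph{Upper bound for $\Lambda^l$, $l<0$.} A local section of $\cF^l$ lifts to some $\eta\in M$. At level $l$, it is the solution in Lemma \ref{shadow} with $x^\circ=0$ and $u=\pr x_0$. By \eqref{M1} and Lemma \ref{onestep},
\begin{equation}\label{apriori}
V^i\eta=T^{j_i+l}Pv_i,\qquad v_i\in T^{-\tau}Z,\qquad\|v_i\|,\ \|v_i\|'\le p^{-i}\rho_l+O(H).
\end{equation}
This also holds for $l=0$. By Proposition \ref{est}(iii), every $(b_i)\in\Lambda^l$ satisfies $\deg b_i\le p^{-i}\rho_l+O(dW')$.

\emph{Lower bound for $\Lambda^{l-1}$, $l\ge1$.} Let $(b_i)\in(\partial K)^r$. Let $v_i$ be $T^{-1}$ times the constant term of $P^{-1}(\beta^{-1}b_i)$. Then $Pv_i\equiv T^{-1}b_i\bmod Z$, and both norms of $v_i$ are at most $\deg b_i+O(dW')$. Apply Lemma \ref{shadow} at level $l$ with
\[
x_i^\circ=P^\sharp v_i\ \ (i<r),\qquad x_r^\circ=0,\qquad u=-\pr x_0^\circ .
\]
We get $x_0\in\sG_l$ with $\|x_0\|\le\max p^i\deg b_i+O(dW')$. The corresponding $\eta$ satisfies $V^r\eta\in T^NZ$ and $V^i\eta\equiv T^{j_i+l-1}b_i\bmod T^{j_i+l}$. By \eqref{M2}, there is $C=O(1)$ such that $(b_i)\in\Lambda^{l-1}$ whenever $p^i\deg b_i\le\rho_l-CdW'$ for all $i$.

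For a divisor $\mathfrak d$ supported on $S$, let $\mathcal B_{\mathfrak d}=\dd(\mathcal O(p\mathfrak d))\subset\Omega^1(p\mathfrak d)$. Its $h^0$ and $h^1$ are $O(1+|\deg\mathfrak d|)$. Its $H^1$ vanishes if $\deg\mathfrak d\ge g(X_0)$, and its $H^0$ vanishes if $\deg\mathfrak d\le-g(X_0)$. Since $\rho_l=dl/(p+1)+O(H)$, comparing $\gr^l$ with sums of these sheaves proves the proposition.
\end{proof}

We have $h^0(\cF^0)\le h^0(\cF)\le h^0(\cF^0)+h^0(\cF/\cF^0)$. The two propositions therefore give
\begin{equation}\label{twoside}
0\le h^1(\cF^0)\le a_n^{(r)}-\Phi_n(\tau)\le\sum_{l\ge0}h^1(\gr^l)+\sum_{l<0}h^0(\gr^l)=O(d_SW'^2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{A} and Corollary \ref{ratio}]
Work in (G). By \eqref{linear}, for $0\le t<\lfloor N/\delta\rfloor$,
\[
\Phi_n(t+1)-\Phi_n(t)=\frac{r(p-1)d_S}{p+1}(N-\delta t)+O(d_SW).
\]
Hence $\Phi_n(\lfloor N/\delta\rfloor)$ equals both $\Phi_n(\tau)+O(d_SW^2)$ and $\alpha d_SN^2+O(d_SWN)$. Similarly
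\[
g(X_n)=\chi(\cM)+1=\frac{d_SN^2}{2(p+1)}+O(d_SWN).
\]
If $N/W$ is large, the theorem follows from \eqref{twoside}. Otherwise the genus and $\Phi_n(\lfloor N/\delta\rfloor)$ are both $O(d_SW^2)$, and it is trivial.

If $s_{n+1}/s_n\to p$, then $D_Q=o(s_n)$. So $W=o(N)$, and the corollary follows.
\end{proof}

\section{Formulae and estimates for monodromy stable towers}\label{s:formulae}

From now on we work in (S), and implied constants may depend on the tower.

\subsection{Evaluating the main term}
Put $\rev(a)=\sum a_mp^{-m-1}$. Call a sequence of integers $b(n)$ \emph{geometric} if $b(n)-xp^n$ is eventually periodic for some rational $x>0$. Examples are $\tau$ and $A$.

A geometric sequence is eventually periodic modulo every integer. Restrict $n$ to a residue class modulo a suitable integer. Then the base $p$ expansion of $b(n)$ eventually consists of a fixed prefix, a repeated block and a fixed suffix. Also $\xi_{p^m}=dp^m/(p+1)+d_\infty p^{-m-1}$ for $m\ge m_0$. So on such a class, for large $n$,
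\begin{equation}\label{geom}
\rev b(n)\ \text{ and }\ \xi_{b(n)}-\frac{d\,b(n)}{p+1}\ \text{ have the form }\ y+y'p^{-n}\ \text{ with constants }y,y' .
\end{equation}
In particular they converge monotonically.

\begin{proposition}\label{digits}
For large $n$ we have $\Phi_n(\tau)=\alpha d_Sp^{2n}+\lambda n+\nu_0(n)$, with $\lambda\in\Q$ and $\nu_0$ periodic.
\end{proposition}

\begin{proof}
Averaging the digits below $m_0$ gives $\sum_{a<\tau}\zeta_a=\frac{p-1}2(d\tau^2-c\tau)$. Put
\[
R(b)=\sum_{a<b}\bigl(\lceil\xi_a\rceil-\tfrac12\bigr)-\frac{db^2}{2(p+1)}+\frac{cb}2 .
\]
Since $N-A=r(p-1)\tau$, the terms involving $c$ cancel, and
\[
\Phi_n(\tau)=\alpha d_S(N^2-N_0^2)+\sum_{Q\in S}\bigl(R(N)-R(A)\bigr).
\]

On a block $bp^m\le a<(b+1)p^m$, the $\xi_a$ run through a coset of $p^{-m}\Z/\Z$. By Hermite's identity, the sum of $\lceil\xi_a\rceil-\frac12$ over the block is $\lceil p^m\xi_{bp^m}\rceil-\frac12+\frac12p^m\xi_{p^m-1}$. For $m\ge m_0$, \eqref{breaks} then gives
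\[
R((b+1)p^m)-R(bp^m)=\lceil\varkappa b+d_\infty\rev b\rceil-\varkappa b-\frac{1+d_\infty}2=:\psi(b),
\]
where $\varkappa=dp^{2m}/(p+1)$. Modulo $\Z$ this number is independent of $m$, because $d(p-1)p^m\in\Z$. So $\psi$ is independent of $m$, and $R(N)=\psi(0)$.

Put $x=(p+1)/\delta$ and $A^*=p^{m_0}\lfloor xp^{n-m_0}\rfloor$. Cutting $[0,A^*)$ into blocks gives
\[
R(A^*)=\sum_{i=1}^{n-m_0}\ \sum_{p\lfloor xp^{i-1}\rfloor\le b<\lfloor xp^i\rfloor}\psi(b).
\]
By \eqref{geom}, the inner sum is a periodic function of $i$ plus $O(p^{-i})$. The difference $A-A^*$ is eventually periodic, and by \eqref{geom} so is $R(A)-R(A^*)$.

Thus $R(A)$ is a linear function of $n$, plus a periodic function, plus $o(1)$. Its values are rational with bounded denominators, so its increments over a period are eventually constant. This removes the $o(1)$ and shows that the slope is rational.
\end{proof}

Theorem \ref{B}(i) follows from Proposition \ref{digits} and \eqref{twoside}.

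\subsection{A secondary term of order $n^2$}

\begin{proof}[Proof of Theorem \ref{B}(ii)]
Let $p$ be odd, $r=1$ and $K=\F_p(\!(z)\!)$. Put $a=p+2$ and $j=(p-1)/2$, and set
\[
\varphi=1+z^{-a},\qquad\varphi'=1+z^{1-a}+z^{-a}.
\]
Then $\cC\varphi=\cC\varphi'=1$. Put $\omega_0=z^{-1}$ and $\omega_{m+1}=\phi_m\omega_m^p$, where $\phi_m=\varphi$ for even $m$ and $\phi_m=\varphi'$ for odd $m$. Since $\cC\omega_0=0$ and $\cC\omega_{m+1}=\omega_m$, we can solve \eqref{omega} successively for series $f_m$ with no exponent divisible by $p$. This reduced vector defines a local tower with $s_{m+1}=ps_m+a$.

Consider the $K^p$-linear operator
\[
J=z^{-pa}(\partial\circ\varphi^{-1})^j(\partial\circ\varphi'^{-1})^j .
\]
By \eqref{cartier}, its determinant on $\partial K$ has degree $0$. Its image lies in $\partial K$, so its trace may be computed on $K$.

Let $[u]_0$ be the part of $u\in K$ with exponents divisible by $p$. In the basis $1,z,\dots,z^{p-1}$, the operator $u\partial^i$ has trace $0$ for $i<p-1$, and trace $-[u]_0$ for $i=p-1$. Hence
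\[
\Tr J=-z^{-pa}[(\varphi\varphi')^{-j}]_0=-\bigl[z^{-a}(1+z+O(z^3))^{-j}\bigr]_0 .
\]
This has degree $a-2=p$, because $\binom{-j}{2}\ne0$ in $\F_p$. So $J$ has an eigenvalue of positive degree on $\partial K$, and therefore also one of negative degree.

By the slope decomposition over the complete field $K^p$, some nonzero linear form on $\partial K$ is contracted exponentially by $J$. Every linear form on $\partial K$ is $x\mapsto\cC(fx)^p$ for some $f\in K/K^p$. So there are $f\notin K^p$ and $\kappa_1>0$ with
\begin{equation}\label{contract}
p\deg\cC(fJ^ix)\le\deg x-\kappa_1i+O(1)\qquad(x\in K,\ i\ge1).
\end{equation}
After subtracting and multiplying by $p$th powers, we may assume that $f$ has leading coefficient $1$ and positive degree prime to $p$. Then $f$ is a power of an element $\tilde x$ of degree $1$. Our local tower can be defined by a Witt vector over $\F_p[\tilde x]$. It therefore extends to a tower over the $\tilde x$-line with $S=\{\infty\}$, and $f$ is regular on $U$. We keep the coordinate $z$ for local estimates, and take $\phi=z^{-a}$.

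Let $n$ be large and even, and let $l\le n$. Since $\delta=2p$, the digits of $\tau$ equal $j$ for $m_0\le m\le n-2$, and vanish otherwise. If $p^{m+1}\ge n$, then $\Theta_m\equiv\theta_m\bmod T^l$. Hence
\[
P\equiv\beta^{-1}J^i\beta P_*\bmod T^l,
\]
where $i=n/2-O(\log n)$ and $P_*$ has size at most $O(\log n)$ for $\|\cdot\|'$.

By \eqref{apriori}, a section of $\cF^0$ at $\infty$ is $\eta=T^{j_0}Pv$ with $\|v\|'\le O(1)$. Here $v\in Z$, by Lemma \ref{onestep} with $b=0$. By \eqref{contract}, the coefficients of
\[
T^{-j_0}V(f\eta)\equiv\cC(fJ^i\beta P_*v)\bmod T^l
\]
have degree at most $-\kappa_1n/(2p)+O(l+\log n)$. For $l=\lfloor\kappa_2n\rfloor$ with $\kappa_2>0$ sufficiently small, this is at most $-\kappa_2n$.

Let $\mathcal Q$ be the image of $\cF^0$ under the globally defined map $\eta\mapsto T^{-j_0}V(f\eta)\bmod T^l$. Since $f\notin K^p$, its $l$ graded pieces are nonzero. Each is a line bundle of differentials regular on $U$ and of degree at most $-\kappa_2n$ at $\infty$. So
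\[
h^1(\cF^0)\ge h^1(\mathcal Q)\ge-\chi(\mathcal Q)\ge\kappa_2nl .
\]
Now apply \eqref{twoside} and Proposition \ref{digits}.
\end{proof}

\section{An exact formula for towers with limiting directions}\label{s:exact}

Assume that $k$ is finite and that $\phi_m\to\phi$ at each $Q$. Then $W'$ is constant. We show that the local data in Section \ref{s:calc} are eventually periodic in $n$ to any given precision.

\subsection{Periodicity of the regular differentials}
For $\eta\in Z$ put
\[
|\eta|_b=\max_{a<b}\bigl(\deg\eta(\y^a)-\xi_a\bigr)=\sup_{0\ne f\in K_\infty[T^b]}\bigl(\deg\eta(f)-\deg f\bigr).
\]
The second expression shows that $|V\eta|_b\le|\eta|_b/p$. We will use twice the inequality
\begin{equation}\label{room}
\frac{p-1}{p^3}+\frac1{p(p+1)}<\frac1{p+1}.
\end{equation}

\begin{lemma}\label{window}
For fixed $q$, the lattice $\{x\in T^{-q}Z/T^qZ:\ |T^Agx|_{A+q}<0\}$ is eventually periodic in $n$.
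\end{lemma}

\begin{proof}
The lattice for a larger range of exponents determines the lattice for a smaller one. So we may take $q$ to be a large power of $p$, and replace $A$ by a nearest multiple of $q$. This is again a geometric sequence. On suitable residue classes, $m=v_p(A)$ is either constant or equal to $n$ minus a constant.

The field $K'=K_\infty[T^q]$ acts on $Z$ by $(f\cdot\eta)(f')=\eta(ff')$. This action commutes with $T^q$, and $|f\cdot\eta|_b=\deg f+|\eta|_b$ when $q\mid b$. Put $\varrho_m=T^{1-p^m}w_{p^m-1}$ and
\[
\cR_m=\varrho_m+T\{x'\in Z:\ |x'|_q\le\epsilon_m\}\ \bmod T^{q+1}.
\]
By \eqref{shift}, this is the set of $\varrho\in1+TZ$ with $|T^{p^m-1}\varrho|_{p^m+q}\le-\xi_{p^m-1}$.

Fix $\varrho\in\cR_m$. The functional $T^{q-1}\varrho$ restricts to the trace on $K'$. So we can write uniquely $T^qx=f\cdot(T^{q-1}\varrho)+T^qx'$ with $f\in K'$. Then
\[
|T^Ax|_{A+q}=\max\bigl(\deg f-\xi_{A-1},\ |x'|_q-\xi_A\bigr).
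\]
Indeed, \eqref{shift} reduces this to $A=p^m$. In that case the first summand attains its norm already on $K_m$, where the second vanishes.

The numbers $\deg f$ and $|x'|_q$ lie in $q^{-1}\Z$. Also $\deg g-d\tau$ depends only on $\tau\bmod(p-1)$. By \eqref{geom}, the inequalities imposed on $f$ and $x'$ are eventually periodic in $n$. It remains to prove that $\cR_m$ is eventually periodic in $m$.

We claim that $\varrho\mapsto V(\phi_m\varrho)$ maps $\cR_m$ into $\cR_{m+1}$ for large $m$. By \eqref{recur} it suffices to treat $\varrho_m$. Put $b=p^{m+1}+q$ and
\[
\eta=\nabla_m(T^{-1}\varrho_m)=\omega_mw_{p^m-1}+\nabla_{m-1}(T^{-1}\varrho_m)\in Z .
\]
The first term has $|\cdot|_b=p\xi_{p^m}=dp^{m+1}/(p+1)+O(1)$. By Proposition \ref{growth}, the value of the second term on $\y^a$, for $a<b$, has degree at most $d(p^{m-1}-p^{m-2})+da/p+O(m)$. By \eqref{linear} and \eqref{room}, the second term has smaller norm.

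So $|V\eta|_b\le\xi_{p^m}$. Since $V\nabla=0$, we have
\[
V\eta\equiv-T^{p^{m+1}-1}\omega_mV(\phi_m\varrho_m)\bmod T^b .
\]
The claim follows, because $\xi_{p^m}-s_{m+1}=-\xi_{p^{m+1}-1}$.

The $\epsilon_m$ eventually converge monotonically, so the $\cR_m$ are eventually cosets of one lattice. They lie in a bounded set, by Proposition \ref{growth}. As $k$ is finite, there are finitely many such cosets. For large $m$, $\cR_{m+1}$ is the coset containing $V(\phi\cR_m)$. The sequence is therefore eventually periodic.
\end{proof}

We now compare two large indices $n<\tilde n$, marking the objects for $\tilde n$ with a tilde. We write $\approx$ if a difference has norm, or size, below any prescribed bound, provided that $n$ is large enough and $\tilde n-n$ is divisible enough.

\begin{lemma}\label{approx}
\begin{enumerate}[(i)]
\item For the norms of Proposition \ref{est}, we have $\tilde P\approx P$, $\tilde P^\sharp\approx P^\sharp$ and $\tilde V^\sharp\approx V^\sharp$.
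\item Uniformly for $x\in\sM_0$ with $\|x\|\le O(1)$, there is $\hat x\in\tilde\sM_0$ with $\hat x\approx x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $\tilde\tau\equiv\tau\bmod(p-1)p^{m_1}$ with $m_1$ large. Then the digits below $m_1$ agree, and $\tilde\varsigma\equiv\varsigma\bmod(p-1)$. The claim for $V^\sharp$ follows from \eqref{step}. The claim for $P^\sharp$ follows from \eqref{top} and
\[
h=(-\phi)^{-(\varsigma\bmod(p-1))}\prod(\phi/\phi_m)^{\tau_m}.
\]
For $P$, \eqref{bottom} lets us replace each $\Theta_m$ with $m\ge m_1$ by $\theta$. Then use $\phi^p\theta^p=\theta$.

(ii) The coordinate of $x$ on $T^{-A}w_{A+a}$ has degree at most $da/(p+1)+O(1)$, and also at most $\mu a+O(1)$. So $\|x\|_{\mu_1}\le O(1)$. Expand $x$ in the basis $T^{-\tilde A}w_{\tilde A+a}$, and let $\hat x$ be the sum of the terms with $a<q$. Then $\|x-\hat x\|\le-(\mu-\mu_1)q+O(1)$. Fix $q$ large.

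We must check the inequalities defining $\tilde\sM_0$ for $a<q$. The part of $x$ with exponents below $-q'$ has $\|\cdot\|_{\mu_1}\le-(\mu-\mu_1)q'+O(1)$. For $q'$ much larger than $q$, it satisfies the inequalities with $a<q$ for both $n$ and $\tilde n$. The rest of $x$ then satisfies them for $n$. It satisfies them for $\tilde n$ by Lemma \ref{window}, applied to $q'$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Fix $l\ge l_0$, independent of $n$. By Propositions \ref{euler} and \ref{vanish},
\[
a_n^{(r)}=\Phi_n(\tau)-\chi(\cF^0/\cF^l)+h^0(\cF^{-l}/\cF^l).
\]
For large $n$, the map $\eta\mapsto(T^{-j_i}V^i\eta\bmod T^l)_{i<r}$ identifies $\cF^{-l}/\cF^l$ over $U$ with $(T^{-l}\ker V/T^l\ker V)^r$, where the kernel is taken in $\Omega_U[\![T]\!]$. This filtered sheaf does not depend on $n$. By Proposition \ref{digits}, it suffices to show that its lattice $\Lambda_n$ at each $Q$ is eventually periodic.

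These lattices are uniformly bounded, by \eqref{apriori}. An increasing bounded chain of lattices is stationary. So it is enough to prove that $\Lambda_n\subset\Lambda_{\tilde n}$ when $n$ is large and $\tilde n-n>0$ is divisible by a suitable fixed integer.

By \eqref{apriori}, an element of $\Lambda_n$ is $(Pv_i\bmod T^l)_{i<r}$, where $v_i\in T^{-\tau-l}Z$ has both norms at most $O(1)$. By \eqref{chain},
\[
x:=P^\sharp v_0\in\sM_0,\qquad P^\sharp v_{i+1}=V^\sharp v_i,\qquad V^\sharp v_{r-1}\in Z .
\]
Let $\tilde v_i$ be $v_i$ minus the part with exponents below $l$ of
\[
\tilde P^{-1}(1-FV)(\tilde P-P)v_i .
\]
By Lemma \ref{approx} and Proposition \ref{est}(iii), $\tilde v_i\approx v_i$ for $\|\cdot\|'$. The difference has exponents below $l$, so the same holds for $\|\cdot\|$. Also $\tilde v_i\in T^{-\tau-l}Z$. Both $VPv_i$ and $V\tilde Pv_i$ lie in $T^{(p-1)\tau-l}Z\subset T^lZ$. Hence
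\[
\tilde P\tilde v_i\equiv Pv_i\bmod T^l .
\]

Apply Lemma \ref{shadow} for $\tilde n$ at level $l$, with
\[
x_i^\circ=T^{-l}\tilde P^\sharp\tilde v_i\ \ (i<r),\qquad x_r^\circ=T^{-l}V^\sharp v_{r-1},\qquad u=\pr(T^{-l}\hat x-x_0^\circ).
\]
The $\Delta_i$ have exponents at least $-\tilde\tau-2l\ge-p\tilde\tau$. By Lemma \ref{approx}, $\Delta_i\approx0$ and $u\approx0$. So $x_0-T^{-l}\hat x$ lies in $\tilde\sG_l$ and is $\approx0$. By \eqref{M2}, $x_0\in\tilde\sM_l$. Only a fixed precision is needed here, so one modulus for $\tilde n-n$ serves for all elements of $\Lambda_n$.

The corresponding $\tilde\eta\in M$ satisfies $V^r\tilde\eta\in T^{\tilde N}Z$ and $T^{-\tilde j_i}V^i\tilde\eta\equiv Pv_i\bmod T^l$. Thus our element lies in $\Lambda_{\tilde n}$. \qed

\subsection{Examples}

\begin{proof}[Proof of Corollary \ref{examples}]
In (i), $\omega_m=f^{p^m}\dd f/f$. In (ii), $\omega_m=(\sum ic_ix^i)^{p^m}\dd x/x$. In both cases $s_{m+1}=s_1p^m$ (see \cite{BC} for (ii)), so the given vectors are admissible. The lines $K^p\omega_m$ are constant for $m\ge1$, and are spanned by a logarithmic form, which is not exact.

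For (iii) we use \cite[Chapter 12]{KM}. The tower is totally ramified at the supersingular points and \'etale elsewhere. Let $\mathcal E$ be the formal group of the universal elliptic curve near such a point. The coordinate $x$ of the universal generator of the kernel of the iterated Verschiebung $\mathcal E^{(p^{m+2})}\to\mathcal E$ is a uniformizer of $K_{m+1}$. Its image $z$ in $\mathcal E^{(p)}$ is a uniformizer of $K$.

Take $\gamma=1+p$. Then $\gamma^{p^m}$ adds to the generator its multiple by $p^{m+1}$, which has coordinate $\varepsilon=z^{p^{m+1}}$. So $d_{m+1}=p^{2m+2}-1$, and the tower is monodromy stable with $d=p(p+1)$. If $\ell(X)\dd X$ is the normalized invariant differential of $\mathcal E^{(p^{m+2})}$, then
\[
T^{p^m}x=\varepsilon\,\ell(x)^{-1}(1+O(\varepsilon)).
\]
The isogeny $\mathcal E^{(p^{m+2})}\to\mathcal E^{(p)}$ is generically separable and defined over $K^p$. So $\ell(x)\dd x\in K^p\omega$, where $\omega$ is the pullback by $z$ of the invariant differential of $\mathcal E^{(p)}$. Hence $\dd x/T^{p^m}x\in K^p\omega\,(1+o(1))$.

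Differentiating $\sum e_a^pT^a=\beta e$ gives $\partial e_a=-\sum_i\omega_ie_{a-p^i}$. Together with \eqref{wtdeg}, this gives
\[
\deg(\partial x+\omega_mT^{p^m}x)\le\wt x+d(p^{m-1}-p^{m-2})\le dp^{m+1}\Bigl(\frac1{p(p+1)}+\frac{p-1}{p^3}\Bigr)+O(1).
\]
On the other hand, $\deg(\omega_mT^{p^m}x)=dp^{m+1}/(p+1)+O(1)$. By \eqref{room}, $\omega_m=-(1+o(1))\,\partial x/T^{p^m}x$. So the lines $K^p\omega_m$ converge to $K^p\omega$. The form $\omega$ is not exact, because $\cC\phi_m=1$ and $\deg\phi_m$ is bounded. Theorem \ref{C} applies.
\end{proof}

\begin{thebibliography}{BCKU}

\bibitem[BC20]{BC20} J.~Booher and B.~Cais, \emph{$a$-numbers of curves in Artin--Schreier covers}, Algebra Number Theory \textbf{14} (2020); arXiv:1807.10313.

\bibitem[BC]{BC} J.~Booher and B.~Cais, \emph{Iwasawa theory for $p$-torsion class group schemes in characteristic $p$}, arXiv:2107.12555.

\bibitem[BCKU]{BCKU} J.~Booher, B.~Cais, J.~Kramer-Miller and J.~Upton, \emph{Iwasawa theory of Frobenius-torsion class group schemes}, arXiv:2407.13966.

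\bibitem[BH+]{BH} J.~Booher, J.~Hsieh, R.~Rivera, V.~Tran, J.~Upton and C.~Wu, \emph{Higher $a$-numbers in $\Z_p$-towers via counting lattice points}, arXiv:2407.13969.

\bibitem[CU]{CU} B.~Cais and D.~Ulmer, \emph{Minimal $a$-numbers of Artin--Schreier covers of ordinary curves}, arXiv:2604.20091.

\bibitem[Ca]{Cartier} P.~Cartier, \emph{Questions de rationalit\'e des diviseurs en g\'eom\'etrie alg\'ebrique}, Bull. Soc. Math. France \textbf{86} (1958).

\bibitem[Cr]{Crew} R.~Crew, \emph{$L$-functions of $p$-adic characters and geometric Iwasawa theory}, Invent. Math. \textbf{88} (1987).

\bibitem[DWX]{DWX} C.~Davis, D.~Wan and L.~Xiao, \emph{Newton slopes for Artin--Schreier--Witt towers}, Math. Ann. \textbf{364} (2016).

\bibitem[EK]{EK} G.~G.~Elder and K.~Keating, \emph{Artin--Schreier--Witt extensions and ramification breaks}, arXiv:2503.16830.

\bibitem[Gr]{Groen} S.~R.~Groen, \emph{Powers of the Cartier operator on Artin--Schreier covers}, Int. J. Number Theory (2024).

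\bibitem[KLS]{KLS} K.~Kato, I.~Leal and T.~Saito, \emph{Refined Swan conductors mod $p$ of one-dimensional Galois representations}, arXiv:1809.01324.

\bibitem[KM]{KM} N.~Katz and B.~Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Stud. \textbf{108}, Princeton, 1985.

\bibitem[KU]{KU} J.~Kramer-Miller and J.~Upton, \emph{Newton polygons of sums on curves II: variation in $p$-adic families}, arXiv:2110.08657.

\bibitem[Ma]{Madden} D.~Madden, \emph{Arithmetic in generalized Artin--Schreier extensions of $k(x)$}, J. Number Theory \textbf{10} (1978).

\bibitem[MW]{MW} B.~Mazur and A.~Wiles, \emph{Analogies between function fields and number fields}, Amer. J. Math. \textbf{105} (1983).

\bibitem[Od]{Oda} T.~Oda, \emph{The first de Rham cohomology group and Dieudonn\'e modules}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969).

\end{thebibliography}

\end{document}
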